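\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ta}{\tilde\alpha}
\newcommand{\fd}{\mathfrak{d}}

\begin{document}
\title[Degenerate stable-like processes of variable order]{Uniqueness in law for degenerate stable-like processes of variable order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $d\ge1$ we study the operator
\[
\cA f(x)=\int_{\Rd\setminus\{0\}}\big[f(x+h)-f(x)-\mathbf 1_{\{|h|\le1\}}h\cdot\nabla f(x)\big]n(x,h)|h|^{-d-\alpha(x)}\dd h,
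\]
where $0<\inf\alpha\le\sup\alpha<2$ and $n$ is bounded, even in $h$ and nonnegative. No positive lower bound on $n$ is assumed. Let $m(x)\ge0$ measure the ellipticity of $n(x,\cdot)$. We prove that the martingale problem for $\cA$ is well-posed if the second differences of $n(\cdot,h)$ and $\alpha$ at the point $x$ and the scale $r$ are at most
\[
o(|\ln r|^{-1/2})\,m(x)+r^{\alpha(x)}H(r)\quad\text{and}\quad o(|\ln r|^{-1})\,m(x)+r^{\alpha(x)}H(r)/|\ln r|,
\]
respectively, where $H$ is a regular weight with $\int_0\mathrm dr/(rH(r))=\infty$. For every dimension and every order, this Osgood condition is necessary and the symmetry of $n$ cannot be dropped.
\end{abstract}

\maketitle

\section{Introduction}

For $f\in C_b^2(\Rd)$ let
\begin{equation}\label{A}
\cA f(x)=\int_{\Rd\setminus\{0\}}\big[f(x+h)-f(x)-\mathbf 1_{\{|h|\le1\}}h\cdot\nabla f(x)\big]\frac{n(x,h)}{|h|^{d+\alpha(x)}}\dd h,
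\end{equation}
where $n\ge0$ is a bounded Borel function and $\alpha$ takes values in a compact subinterval of $(0,2)$. We ask when $\cA$ determines the law of a jump process if $n$ is allowed to vanish.

Most of what is known concerns non-degenerate kernels. For constant order and H\"older coefficients, well-posedness of the martingale problem is proved in \cite{MP,CZ}. The study of variable order goes back to Bass \cite{B}; see also \cite{T}, and \cite{CCW,KKS} for heat kernels under H\"older conditions. Our starting point is the theorem of Jin \cite[Theorem 1.3]{J}. It gives uniqueness if $n$ is even in $h$, $n\ge\kappa_1>0$, and the moduli of continuity $\psi$ of $n(\cdot,h)$ and $\beta$ of $\alpha$ satisfy
\begin{equation}\label{jin}
\beta(r)=o(|\ln r|^{-1}),\qquad\int_0^1\frac{\psi(r)+\beta(r)|\ln r|}{r}\dd r<\infty .
\end{equation}
For constant order, Dong, Jung and Kim \cite{DJK} recently showed that the square Dini condition on $\psi$ is the sharp one for $L^p$-estimates. Their kernels may vanish on a cone, but are still uniformly non-degenerate.

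For degenerate diffusions, uniqueness holds if the diffusion matrix is $C^2$, by Oleinik's estimate; see \cite[Section 3.2]{SV}. For degenerate jump operators, comparison principles cover operators of L\'evy--It\^o form and operators of order less than one; see \cite{GMS} and its references. These methods do not apply readily to a general intensity $n(x,h)$ when the order exceeds one. Kallsen and Kr\"uhner \cite{KK} showed that without ellipticity even an analytic symbol need not determine the process.

In this paper we remove from Jin's theorem both the lower bound $\kappa_1$ and the integral condition in \eqref{jin}. Fix any $\theta\in(0,1]$. With $B_r=\{|h|<r\}$, define the \emph{ellipticity} of $n$ at $x$ by
\begin{equation}\label{m}
m(x):=\max\big\{c\ge0:\ |\{h\in B_r:n(x,h)\ge c\}|\ge\theta|B_r|\ \text{ for all }r\le1\big\}.
\end{equation}
Lower bounds on sets of positive density are familiar from regularity theory, see \cite{SS}. The function $m$ may vanish anywhere, or everywhere. We write $\delta_zg(x)=g(x+z)+g(x-z)-2g(x)$. Differences of functions of $(x,h)$ are always taken in $x$.

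\begin{assumption}\label{ass}
\emph{(a)} $n(x,h)=n(x,-h)$, $0\le n\le\kappa<\infty$, and $0<\underline\alpha\le\alpha\le\overline\alpha<2$.

\emph{(b)} For all $x,h\in\Rd$ and $0<r=|z|\le1/2$,
\begin{align*}
|\delta_zn(x,h)|&\le\psi(r)\,m(x)+r^{\alpha(x)}H(r),\\
|\delta_z\alpha(x)|&\le\beta(r)\,m(x)+r^{\alpha(x)}H(r)/|\ln r|.
\end{align*}

\emph{(c)} The functions $\psi,\beta\ge0$ are bounded, and $\psi(r)=o(|\ln r|^{-1/2})$, $\beta(r)=o(|\ln r|^{-1})$ as $r\to0$.

\emph{(d)} $H:(0,1/2]\to[1,\infty)$ is nonincreasing, and $H(r^2)\le CH(r)$ for some constant $C$.

\emph{(e)} $\int_0^{1/2}\frac{\mathrm dr}{rH(r)}=\infty$.
\end{assumption}

\begin{rem}\label{rem}
(1) If $\inf m>0$, it suffices that $n(\cdot,h)$ and $\alpha$ have moduli of continuity as in (c). A monotone Dini or square Dini function is $o(|\ln r|^{-1/2})$. In particular, Jin's hypotheses imply ours.

(2) If $n(\cdot,h)$ and $\alpha$ are bounded in the H\"older space $C^{\overline\alpha}$, then (b)--(e) hold with $\psi=\beta=0$ and $H=C|\ln r|$. No ellipticity is then needed. This is the counterpart of the $C^2$ condition for diffusions.

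(3) Roughness and degeneracy may occur together. For $\alpha\in C^{\overline\alpha}$ one can take $n=n_0+\zeta_0(x)n_1$, where $n_0$ is as in (2), $0\le\zeta_0\in C_b^2$, and $n_1\ge1$ has modulus $o(|\ln r|^{-1/2})$. In general neither (1) nor (2) applies near a boundary point of $\{\zeta_0=0\}$, and such a point is not a trap. So this case does not reduce to the other two by localization.
\end{rem}

Let $X$ be the coordinate process on the Skorokhod space $D([0,\infty);\Rd)$. A probability measure on this space \emph{solves the martingale problem} for $\cA$ if it makes $f(X_t)-\int_0^t\cA f(X_{t'})\dd t'$ a martingale for each $f\in C_b^2$. The problem is \emph{well-posed} if there is exactly one solution for each initial law.

\begin{thm}\label{main}
Under Assumption \ref{ass}, the martingale problem for $\cA$ is well-posed.
\end{thm}

The next theorem shows that (e) characterizes the admissible weights $H$, and that symmetry is needed.

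\begin{thm}\label{sharp}
Let $d\ge1$, let $\alpha\in(0,2)$ be constant, and let $\psi=\beta=0$. In each of the following cases there is a function $n$ for which the martingale problem has two different solutions starting from $0$.

\emph{(i)} $H$ is any given function satisfying \emph{(d)} but not \emph{(e)}, and $n$ satisfies \emph{(a)} and \emph{(b)}.

\emph{(ii)} $H(r)=2|\ln r|$, and Assumption \ref{ass} holds except that $n$ is not even in $h$.
\end{thm}

The proof of Theorem \ref{main} rests on a pointwise energy inequality for local Sobolev norms (Lemma \ref{energy}). It plays the role of Oleinik's estimate and, like that estimate, uses an inequality of Glaeser's type \cite{G} for nonnegative functions. It applies only to mollified kernels. To reach rough kernels we build approximate solutions at all dyadic scales, each of which is pulled towards the true solution at a rate depending on $m(x)$. The rough part of the kernel is then handled by the maximum principle. The feedback term resembles nudging in data assimilation \cite{AOT}, and we smooth the errors as in the Nash--Moser scheme. Condition (e) enters through an iteration with loss of regularity, in the spirit of \cite{BC}. In the non-degenerate case we freeze the coefficients at the terminal point, as in \cite{BP,J}, and gain a square root from the Littlewood--Paley inequality, as in \cite{DJK}.

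\begin{rem}
We do not study here whether the two rates in (c) can be improved. We also leave open whether $m(x)$ may be replaced by $m(x)+n(x,h)$ in the first inequality of (b).
\end{rem}

Section 2 collects preliminaries. In Section 3 we localize the operator and prove the estimates for its mollified versions. Section 4 treats the case $\inf m>0$. Theorems \ref{main} and \ref{sharp} are proved in Sections 5 and 6.

\section{Preliminaries}

\subsection{Notation}
We write $A\lesssim B$ if $A\le CB$ with an unimportant constant $C$, and $A\asymp B$ if also $B\lesssim A$. The supremum norm is $\|\cdot\|$. We put $r_j=2^{-j}$ and $D_zg(x)=g(x+z)-g(x)$. Then
\begin{equation}\label{prod}
\delta_z(fg)=f\delta_zg+g\delta_zf+\textstyle\sum_\pm D_{\pm z}f\,D_{\pm z}g .
\end{equation}
If $g\ge0$ has bounded second derivatives, Glaeser's inequality $|\nabla g|^2\le2\|\nabla^2g\|g$ gives
\begin{equation}\label{gl}
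|D_zg|\lesssim|z|\sqrt g+|z|^2,\qquad g(x+z)\lesssim g(x)+|z|^2 .
\end{equation}
The operator with an even kernel $k$ is $f\mapsto\frac12\int\delta_hf(x)k(x,h)\dd h$. By (a), $\cA$ has this form.

If $|\xi|\ge1/\varrho$, the set $\{h\in B_\varrho:|e^{i\xi\cdot h}-1|\le t\}$ has measure at most $C_dt|B_\varrho|$. Hence
\begin{equation}\label{dens}
\frac1{|S|}\int_S|e^{i\xi\cdot h}-1|^2\dd h\ge c(d,\theta)>0
\quad\text{if }S\subset B_\varrho,\ |S|\ge\tfrac\theta2|B_\varrho|,\ |\xi|\ge1/\varrho .
\end{equation}

\subsection{Martingale problems}
We use three standard facts about operators $\cA+\nu\Delta$, $0\le\nu\le1$, where $\cA$ is as in \eqref{A} with coefficients continuous in $x$. See \cite[Theorem 2.2]{S} and \cite[Chapter 4, Sections 3--6]{EK}.

(F1) Solutions exist for every initial law and have no fixed times of discontinuity. If $x_i\to x$ and $\nu_i\to\nu$, any sequence of solutions for $\cA+\nu_i\Delta$ starting from $x_i$ is tight. Its limit points are solutions for $\cA+\nu\Delta$ starting from $x$.

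(F2) The conditional law of a solution after a bounded stopping time is again a solution. If the initial law always determines the one-dimensional distributions, the problem is well-posed and the solution is Markov.

(F3) Suppose two operators have the same coefficients on an open set $O$ and one of the two problems is well-posed. Then their solutions with a given initial law agree when stopped at $\inf\{t:X_t\notin O\text{ or }X_{t-}\notin O\}$. If an operator agrees near each point with one whose problem is well-posed, its own problem is well-posed.

\subsection{Differences of the coefficients}
By (d), there is $c$ with $H(r)\lesssim H(t)(\ln r/\ln t)^c$ for $r\le t\le1/2$. So for each $\varepsilon>0$,
\begin{equation}\label{H}
H(r)\lesssim|\ln r|^c,\qquad r^\varepsilon H(r)\le C_\varepsilon t^\varepsilon H(t)\quad(r\le t\le1/2).
\end{equation}
Iterating $D_zg(x)=\frac12D_{2z}g(x)-\frac12\delta_zg(x+z)$ gives Marchaud's identity
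\begin{equation}\label{mar}
D_zg(x)=2^{-I}D_{2^Iz}g(x)-\sum_{i=0}^{I-1}2^{-i-1}\delta_{2^iz}g(x+2^iz).
\end{equation}

\begin{lem}\label{coef}
Under Assumption \ref{ass} there is a bounded function $\eta$ with $\eta(0+)=0$ such that, for $|z|\le r\le1/4$ and $\ell=|\ln r|$:

\emph{(i)} $\ell^{1/2}|D_zn(x,h)|+\ell|D_z\alpha(x)|\le\eta(r)$; in particular $r^{\alpha(x+z)}\asymp r^{\alpha(x)}$;

\emph{(ii)} $m$ is continuous and $m(x+z)\lesssim m(x)+r^{\alpha(x)}H(r)$;

\emph{(iii)} $|\delta_zn|+\ell|\delta_z\alpha|+|D_zn|^2+\ell^2|D_z\alpha|^2\lesssim\eta(r)m(x)+r^{\alpha(x)}H(r)$ at each $(x,h)$.
\end{lem}

\begin{proof}
Let $\eta_0(r)=\sup_{t\le r}(\psi(t)|\ln t|^{1/2}+\beta(t)|\ln t|)$. By (b) and \eqref{H}, for $|z|\le r\le1/2$,
\begin{equation}\label{b2}
|\delta_zn|\lesssim\eta_0(r)\ell^{-1/2}m+r^\alpha H(r),\qquad\ell|\delta_z\alpha|\lesssim\eta_0(r)m+r^\alpha H(r).
\end{equation}
Part (i) follows from \eqref{b2} and \eqref{mar} with $2^{I-1}r\le\sqrt r<2^Ir$.

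For (ii), note that $|D_zm(x)|\le\sup_h|D_zn(x,h)|$. Also, since $n\ge0$,
\[
n(x+z,h)\le2n(x,h)+\sup_{h'}|\delta_zn(x,h')|.
\]
Now use \eqref{m} and \eqref{b2}.

For (iii), apply \eqref{mar} with $2^{I-1}r\le1/4<2^Ir$. Estimate the $i$th term by \eqref{b2} at the scale $2^ir$, and move the base point back to $x$ by (i) and (ii). Since $\ell\le(1+i)|\ln(2^ir)|$, we get
\[
|D_zn|+\ell|D_z\alpha|\lesssim m(x)\sum_{i<I}(1+i)2^{-i}\eta_0(2^ir)+\ell^2H(r)r^{\alpha(x)\wedge1}.
\]
The sum tends to $0$ with $r$. The square of the last term is $\lesssim r^{\alpha(x)}$, because $2(\alpha\wedge1)-\alpha\ge\underline\alpha\wedge(2-\overline\alpha)>0$.
\end{proof}

\section{Some estimates}

Suppose that Assumption \ref{ass} holds, and fix $x_0\in\Rd$. Put $a=\alpha(x_0)-2\sigma$ and $b=\alpha(x_0)+2\sigma$, where $\sigma>0$ is so small that $7\sigma\le a$, $b<2$ and $b-a/2<a\wedge1$. Fix $s$ with
\begin{equation}\label{s}
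b-a/2<s<a\wedge1,\qquad\text{and put }\varsigma:=2s+a-2b>0 .
\end{equation}
Let $\ta=(\alpha\vee(a+\sigma))\wedge(b-\sigma)$. Choose $\zeta\in C_c^\infty$ with $0\le\zeta\le1$, such that $\zeta=1$ near $x_0$ and $\alpha=\ta$ near $\operatorname{supp}\zeta$. By (F3), it suffices to prove Theorem \ref{main} for $\cL:=\zeta\cA$.

We approximate $\cL$ by a non-degenerate operator, changing it only where $\zeta m$ is small. For small $\rho>0$ let
\[
Z=\{\zeta m\le\rho^4\},\qquad\fd(x)=\operatorname{dist}(x,Z).
\]
Take a smooth $g:\Rd\to[0,1]$ with $g=1$ on $Z$, $g=0$ on $\{\fd\ge\rho\}$ and $|\nabla^2g|\lesssim\rho^{-2}$. Let $L$ be the operator with kernel
\[
k(x,h)=\big(\zeta(x)n(x,h)+\rho^4g(x)\big)|h|^{-d-\ta(x)},
\]
and put $\hat m=\zeta m+\rho^4g\ge\rho^4$. \emph{In Sections 3 and 5, no constant depends on $\rho$.}

Replacing $\eta(r)$ by $\sup_t\eta(t)(1\wedge(r/t)^\sigma)$, we may assume that $\eta$ is nondecreasing and $r^{-\sigma}\eta(r)$ is nonincreasing. Define
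\begin{gather*}
V(r,x)=\hat m(x)r^{-\ta(x)},\qquad W(r,x)=\eta(r)V(r,x)+H(r),\\
\mu(r,h)=|h|^{-d}\max\{(r/|h|)^a,(r/|h|)^b\}.
\end{gather*}
Here $V$ is the rate of smoothing at the scale $r$, and $W$ is the size of the error made by mollifying $k$ at that scale. The function $W$ is nonincreasing in $r$, and $W(r/2,x)\lesssim W(r,x)$. Moreover,
\begin{equation}\label{mu}
t^a\mu(r,h)\le\mu(tr,h)\le t^b\mu(r,h)\quad(t\ge1),\qquad\int\Big(1\wedge\frac{|h|^2}{r^2}\Big)\mu(r,h)\dd h\lesssim1.
\end{equation}

\begin{lem}\label{ker}
There is $r_*>0$ such that for $|z|\le r\le r_*$, with $E=W(r,x)\mu(r,h)$,
\begin{gather}
\hat m(x+z)\lesssim\hat m(x)+r^{\ta(x)}H(r),\qquad W(r,x+z)\asymp W(r,x),\label{slow}\\
|\delta_zk(x,h)|\lesssim E,\qquad|D_zk(x,h)|\lesssim\sqrt{k(x,h)E}+E.\label{k}
\end{gather}
\end{lem}

\begin{proof}
Take $r_*\le1/4$ so small that $\alpha=\ta$ within distance $2r_*$ of $\operatorname{supp}\zeta$. Then \eqref{slow} follows from Lemma \ref{coef}(i), (ii) and from \eqref{gl} for $\zeta$ and $\rho^4g$.

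Let $\Theta=(|h|/r)\vee(r/|h|)$ and $P(z)=|h|^{-D_z\ta(x)}$. We have $|\ln|h||\le\ell(1+\ln\Theta)$ and $\ell|D_z\ta|\le\eta(r)$. So $P^{\pm1}\lesssim\Theta^{\sigma/4}$ if $r_*$ is small. For a function $F$ of $z$ put
\[
[F]=|\delta_zF(0)|+\textstyle\sum_\pm|D_{\pm z}F(0)|^2 .
\]
Taylor's formula for the exponential gives
\[
[P]\lesssim\big(\ell|\delta_z\ta(x)|+\textstyle\sum_\pm\ell^2|D_{\pm z}\ta(x)|^2\big)\Theta^\sigma\lesssim\eta(r)\Theta^\sigma .
\]
If $x$ is within distance $r_*$ of $\operatorname{supp}\zeta$, the first of these bounds, \eqref{prod} and Lemma \ref{coef}(iii) give
\[
[n(x+\cdot,h)P]\lesssim\big(\eta(r)m(x)+r^{\ta(x)}H(r)\big)\Theta^\sigma .
\]
If $\zeta'$ is $\zeta$ or $\rho^4g$ and $|F(0)|\lesssim1$, then \eqref{prod} and \eqref{gl} show that
\[
|\delta_z(\zeta'(x+\cdot)F)(0)|\lesssim(\zeta'(x)+r^2)[F]+r^2 .
\]
Combining these estimates,
\[
|\delta_zk(x,h)|\lesssim\big(\eta(r)\hat m(x)+r^{\ta(x)}H(r)\big)|h|^{-d-\ta(x)}\Theta^\sigma\le E .
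\]

By this bound, \eqref{mu} and \eqref{slow}, we have $|\delta_{2^iz}k(x+2^iz,h)|\lesssim4^iE$ when $2^ir\le r_*$. Since $k\ge0$, \eqref{mar} yields
\[
D_zk\ge-2^{-I}k-C2^IE\qquad\text{if }2^Ir\le r_* .
\]
As $k\lesssim\mu(1,h)\le r^{-2}E$, we can choose such an $I$ with $2^I\asymp1+\sqrt{k/E}$. This proves the required lower bound on $D_zk$. The upper bound follows from $D_zk=\delta_zk-D_{-z}k$.
\end{proof}

Fix an even probability density $\varphi\in C_c^\infty(B_1)$, and let $\Phi_j$ denote convolution in $x$ with $2^{jd}\varphi(2^j\cdot)$. For $r_j\le r_*$ put
\[
V_j=V(r_j,\cdot),\qquad W_j=\Phi_jW(r_j,\cdot),\qquad\mu_j=\mu(r_j,\cdot),\qquad E_j=W_j(x)\mu_j(h).
\]
By \eqref{slow}, $W_j\asymp W(r_j,\cdot)$ and $|\partial^\gamma W_j|\lesssim2^{j|\gamma|}W_j$. Let $L_j$ be the bounded operator with kernel
\[
k_j=(\Phi_jk+E_j)\mathbf 1_{\{|h|\ge\tau_j\}},\qquad\tau_j=r_j^{2/\sigma}.
\]
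By \eqref{k} and the evenness of $\varphi$, $|(1-\Phi_j)k|\lesssim E_j$. So $k_j\asymp k+E_j$ for $|h|\ge\tau_j$. For $|h|<\tau_j$ we have $k\lesssim|h|^{-d-b+\sigma}\le\mu_j\le E_j$. Using the second bound in \eqref{k} and $\int\partial^\gamma\varphi=0$, we obtain for $|y-x|\le r_j$ and $|\gamma|\ge1$
\begin{equation}\label{kj}
|k-k_j|\lesssim E_j,\qquad k_j(y,h)\asymp k_j(x,h),\qquad|\partial_x^\gamma k_j|\lesssim2^{j|\gamma|}\sqrt{k_jE_j}.
\end{equation}

Fix an integer $N>d/2+3$ and $\chi\in C_c^\infty(B_1)$ with $0\le\chi\le1$ and $\chi=1$ on $B_{1/2}$. For $w,w'\in C_b^\infty$ define
\[
\Psi_j[w,w'](x)=\sum_{|\gamma|\le N}r_j^{2|\gamma|}\int\chi(y)^2(\partial^\gamma w\,\partial^\gamma w')(x+r_jy)\dd y .
\]
Put $\Psi_j[w]=\Psi_j[w,w]$ and $\|w\|_j=\sup_x\Psi_j[w](x)^{1/2}$. By Sobolev's inequality, $r_j^i\|\nabla^iw\|\lesssim\|w\|_j$ for $0\le i\le3$. We will also use the identity
\begin{equation}\label{comm}
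\Phi_{i+1}-\Phi_i=\Phi_{i+1}(1-\Phi_i)-\Phi_i(1-\Phi_{i+1}).
\end{equation}

\begin{lem}\label{rest}
Let $r_j\le r_l\le r_*$, $w\in C_b^\infty$ and $R=(L-L_l)w$. Then, pointwise,
\[
|R|\lesssim W_l\|w\|_l,\qquad|(1-\Phi_j)R|\lesssim(1+j-l)2^{-(j-l)(a\wedge1)}W_j\|w\|_l .
\]
\end{lem}

\begin{proof}
By \eqref{mu}, for $i\ge l$,
\begin{equation}\label{dw}
\int\|\delta_hw\|\mu_i(h)\dd h\lesssim2^{-(i-l)a}\|w\|_l,\qquad\int\|\delta_h\nabla w\|\mu_l(h)\dd h\lesssim2^l\|w\|_l .
\end{equation}
With \eqref{kj}, this gives the first bound. For the second, write
\[
k-k_l=(1-\Phi_j)k+\sum_{i=l}^{j-1}(\Phi_{i+1}-\Phi_i)k+(\Phi_lk-k_l).
\]
By \eqref{comm}, the $i$th summand has gradient $\lesssim2^iE_i$. The last term equals $-E_l$ for $|h|\ge\tau_l$. It equals $\Phi_lk$ for $|h|<\tau_l$, where $k\lesssim E_l$. So its gradient is $\lesssim2^lE_l$. Hence $|D_z(k-k_l)|\lesssim\sum_{i=l}^j2^{i-j}E_i$ for $|z|\le r_j$. By \eqref{dw} and $W_i\lesssim W_j$,
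\[
|D_zR|\lesssim\Big(\sum_{i=l}^j2^{i-j}2^{-(i-l)a}+2^{l-j}\Big)W_j\|w\|_l .
\]
Averaging over $z$ proves the claim.
\end{proof}

\begin{lem}\label{energy}
There are $c,C>0$ such that for all large $j$ and all $w\in C_b^\infty$, pointwise on $\Rd$,
\[
2\Psi_j[w,L_jw]-L_j\Psi_j[w]\le-cV_j\Big(\Psi_j[w]-\tfrac14\|w\|_j^2-C\|w\|^2\Big)+CW_j\|w\|_j^2 .
\]
\end{lem}

\begin{proof}
Fix $x$ and rescale. That is, replace $w$ by $w(x+r_j\cdot)$ and $k_j$ by $\tilde k(y,h)=r_j^dk_j(x+r_jy,r_jh)$. Write $V=V_j(x)$, $W=W_j(x)$, and let $A$ be the norm $\|w\|_j$ of the original function. Put $w_\gamma=\partial^\gamma w$ and
\[
Q=\sum_{|\gamma|\le N}w_\gamma^2,\qquad e(h)^2=\sum_{|\gamma|\le N}\|\chi D_hw_\gamma\|_{L^2}^2,\qquad\mathcal E=\int e(h)^2\tilde k(0,h)\dd h .
\]
Each $w_\gamma$ has $L^2$ norm $\lesssim A$ on every ball of radius $2$.

\emph{Step 1.} Use Leibniz' rule and $2w_\gamma D_hw_\gamma=D_h(w_\gamma^2)-(D_hw_\gamma)^2$. The left-hand side of the lemma becomes $I_0+I_1+I_2$, where
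\begin{align*}
I_0&=-\sum_\gamma\iint\chi^2(D_hw_\gamma)^2\tilde k(y,h)\dd y\dd h,\qquad I_1=\iint g_0D_hQ\dd y\dd h,\\
I_2&=2\sum_\gamma\sum_{0\ne\iota\le\gamma}\binom\gamma\iota\iint g_\iota w_\gamma D_hw_{\gamma-\iota}\dd y\dd h .
\end{align*}
Here $g_0=\chi(y)^2(\tilde k(y,h)-\tilde k(0,h))$ and $g_\iota=\chi(y)^2\partial^\iota_y\tilde k(y,h)$. By \eqref{kj}, $I_0\le-c_1\mathcal E$ for some $c_1>0$.

Put $\omega(h)=(\tilde k(0,h)W\mu(1,h))^{1/2}$. By \eqref{kj}, each $g_\iota$, including $g_0$, is $\chi$ times a function whose supremum and Lipschitz constant are $\lesssim\omega(h)$. Therefore
\[
|g_\iota|\lesssim\omega\chi,\qquad|D_hg_\iota|\lesssim\omega\,(1\wedge|h|)\,\chi_h,\qquad\text{where }\chi_h=\chi+\chi(\cdot+h).
\]
Note that $\|\chi_hD_hw_\gamma\|_{L^2}\le e(h)+e(-h)$. For any $G(y,h)$ that is even in $h$ and compactly supported in $y$,
\begin{equation}\label{ibp}
\iint G\,D_hF\dd y\dd h=\tfrac12\iint G\,\delta_hF\dd y\dd h=-\tfrac12\iint D_hG\,D_hF\dd y\dd h .
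\end{equation}
We apply \eqref{ibp} to $I_1$ and $I_2$. In $I_1$ we then use $D_hQ=\sum_\gamma(w_\gamma+w_\gamma(\cdot+h))D_hw_\gamma$. In $I_2$ we write
\[
D_h(g_\iota w_\gamma)=g_\iota(\cdot+h)D_hw_\gamma+w_\gamma D_hg_\iota .
\]
For the first summand, $\|g_\iota(\cdot+h)D_hw_\gamma\|_{L^2}\lesssim\omega\,e(-h)$. Its partner $D_hw_{\gamma-\iota}$ has $L^2$ norm $\lesssim(1\wedge|h|)A$ on unit balls, because $|\gamma-\iota|<N$. For the second summand we attach the factor $\chi_h$ to $D_hw_{\gamma-\iota}$. Altogether, by Cauchy--Schwarz and \eqref{mu},
\[
|I_1|+|I_2|\lesssim A\int\omega(h)(1\wedge|h|)\big(e(h)+e(-h)\big)\dd h\lesssim A\sqrt{W\mathcal E}.
\]
Thus $I_0+I_1+I_2\le-\frac{c_1}2\mathcal E+CWA^2$.

\emph{Step 2.} Let $\varrho\in(0,1)$ and
\[
S=\{h\in B_\varrho:\ n(x,r_jh)\ge m(x),\ |h|\ge\tau_j/r_j\}.
\]
For large $j$ we have $|S|\ge\frac\theta2|B_\varrho|$. On $S$ we have $\tilde k(0,h)\gtrsim V\varrho^{-d}$. So $\mathcal E\gtrsim V\bar e$, where $\bar e$ is the average of $e(h)^2$ over $S$.

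Let $f=\chi w_\gamma$. Then $\|D_hf\|_{L^2}\le e(h)+C\varrho A$ for $h\in S$. By \eqref{dens} and Plancherel's theorem,
\[
\int_{|\xi|\ge1/\varrho}|\hat f|^2\dd\xi\lesssim\bar e+\varrho^2A^2 .
\]
For $|\xi|\le1/\varrho$, integration by parts gives $|\hat f(\xi)|\le C_\varrho\|w\|$. Summing over $\gamma$,
\[
\int\chi^2Q\dd y\le C\bar e+C\varrho^2A^2+C_\varrho\|w\|^2,
\]
with $C$ independent of $\varrho$. Fix $\varrho$ with $C\varrho^2\le1/4$, and insert the resulting lower bound for $\mathcal E$ into Step 1.
\end{proof}

\section{A special case: $\inf m>0$}

We keep the numbers $a,b,\sigma$ and the functions $\mu_j=\mu(r_j,\cdot)$, $j\ge0$, but $n$ and $\alpha$ now denote general coefficients. Constants in this section may depend on $\inf m$.

\begin{prop}\label{ell}
Let $n$ satisfy Assumption \ref{ass}\emph{(a)} with $\inf m>0$, and let $a+\sigma\le\alpha\le b-\sigma$. Suppose that $n(\cdot,h)$ has modulus of continuity $o(|\ln r|^{-1/2})$, uniformly in $h$, and that $\alpha$ has modulus $o(|\ln r|^{-1})$. Then the martingale problem for $\cA$ is well-posed.
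\end{prop}

By Lemma \ref{coef}(i) and $\hat m\ge\rho^4$, this applies to the operator $L$ of Section 3.

Let $\bar\phi$ be an even Schwartz function whose Fourier transform is $1$ on $B_1$ and $0$ outside $B_2$. Put $\bar\phi_j=2^{jd}\bar\phi(2^j\cdot)$ for $j\ge0$, $\bar\phi_{-1}=0$, and $\phi_j=\bar\phi_j-\bar\phi_{j-1}$. Let $\cA^y$ be the L\'evy generator obtained by freezing the coefficients at $y$. For $\lambda\in[1,2]$ put $g_{j,y}=(\lambda-\cA^y)^{-1}\phi_j$.

\begin{lem}\label{res}
For $0\le i\le3$, $|\nabla^ig_{j,y}(z)|\lesssim r_j^{\alpha(y)-d-i}(1+2^j|z|)^{-d-a}$.
\end{lem}

\begin{proof}
Write $\alpha=\alpha(y)$ and $\phi=r_j^d\phi_j(r_j\cdot)$. Let $\mathcal B$ have kernel $n(y,r_jh)|h|^{-d-\alpha}$. By scaling,
\[
g_{j,y}(r_jz)=r_j^{\alpha-d}\int_0^\infty e^{-\lambda r_j^\alpha t}e^{t\mathcal B}\phi(z)\dd t .
\]
The function $p_R(z)=(1+|z|^2/R^2)^{-(d+\alpha)/2}$ satisfies $|\mathcal Bp_R|\le CR^{-\alpha}p_R$. To see this, scale to $R=1$ and split the integral at $|h|=(1+|z|)/2$. Hence, for $R\ge1$,
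\[
|\nabla^ie^{t\mathcal B}\phi(z)|\le C_Re^{CR^{-a}t}(1+|z|)^{-d-\alpha}.
\]
With $R$ large this settles $j=0$.

For $j\ge1$, the Fourier transform of $\phi$ is supported in $\{1/2\le|\xi|\le2\}$. There the symbol of $-\mathcal B$ is at least some $c>0$, by \eqref{dens} with $\varrho=2$. So also $\|\nabla^ie^{t\mathcal B}\phi\|\lesssim e^{-ct}$. Take the geometric mean of the two bounds, with weight $(d+a)/(d+a+\sigma)$ on the first, and choose $R$ large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ell}]
By (F3), we may compose the coefficients with the nearest point projection onto a small closed ball. Given $\varepsilon>0$, we may therefore assume that for all $j\ge0$ and $x,y,h$, with $t=1+2^j|x-y|$,
\begin{equation}\label{small}
|n(x,h)-n(y,h)|\le\frac{\varepsilon t^\sigma}{\sqrt{1+j}},\qquad|\alpha(x)-\alpha(y)|\le\frac{\varepsilon t^\sigma}{1+j},\qquad2^{j|\alpha(x)-\alpha(y)|}\lesssim t^{4\sigma}.
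\end{equation}
For the first two bounds, use the moduli of continuity if $|x-y|\le2^{-j/2}$, and $t^\sigma\ge2^{j\sigma/2}$ otherwise. The third holds because $|x-y|^{-|\alpha(x)-\alpha(y)|}$ is bounded. No constant below depends on $\varepsilon$.

Let $\pi$ and $\pi^0$ be finite signed measures such that
\begin{equation}\label{adj}
\int(\lambda-\cA)f\dd\pi=\int f\dd\pi^0,\qquad f\in C_b^2 .
\end{equation}
This holds for the resolvent measure $\int_0^\infty e^{-\lambda t'}\bP(X_{t'}\in\cdot)\dd t'$ of a solution with initial law $\pi^0$. It holds with $\pi^0=0$ for the difference of two such measures.

\emph{Step 1.} Put $\Omega_j(z)=2^{jd}(1+2^j|z|)^{-d-\sigma}$ and
\[
|F|_j(x)=|F(x)|+\sup_{i\ge j}\,\sup_{|z|\le r_i}\Big(\frac{1+i}{1+j}\Big)^{1/2}|D_zF(x)| .
\]
Then $|FG|_j\le|F|_j|G|_j$. For smooth $F$, $|F|_j(x)$ is bounded by a constant times the supremum of $|F|+r_j|\nabla F|$ over $x+B_{r_j}$.

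Fix $y$, and write $\varkappa(x)=2^{j(\alpha(x)-\alpha(y))}$ and $k^j(x,h)=n(x,h)|h|^{-d}(r_j/|h|)^{\alpha(x)}$. Taking $f=g_{j,y}(\cdot-y)$ in \eqref{adj} gives, for $F_j:=\phi_j*(2^{j\alpha}\pi)$,
\begin{equation}\label{Fj}
2^{-j\alpha(y)}F_j(y)=\int K_{j,y}\dd\pi+\int g_{j,y}(x-y)\,\pi^0(\mathrm dx),
\end{equation}
where
\[
K_{j,y}(x)=(\varkappa-1)\lambda f+\varkappa\,2^{j\alpha(y)-1}\int\delta_hf(x)\big(k^j(x,h)-k^j(y,h)\big)\dd h .
\]
By \eqref{small}, the mean value theorem and Lemma \ref{res},
\begin{gather*}
|\varkappa-1|_j\lesssim\varepsilon t^{5\sigma},\qquad|k^j(\cdot,h)-k^j(y,h)|_j\lesssim\varepsilon(1+j)^{-1/2}t^\sigma\mu_j(h),\\
|f|_j+\int|\delta_hf|_j\,\mu_j(h)\dd h\lesssim r_j^{\alpha(y)-d}t^{-d-a}.
\end{gather*}
The last bound uses that $(1+|z|)^{-d-a}$ dominates its own convolution square up to a constant. Since $a\ge7\sigma$,
\begin{equation}\label{Kj}
|K_{j,y}|_j\lesssim\varepsilon(1+j)^{-1/2}\Omega_j(\cdot-y).
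\end{equation}

\emph{Step 2.} For $q\ge0$ let $j_q=2^q-1$ and $I_q=\{j_q,\dots,2j_q\}$. These blocks partition the nonnegative integers. Put $\pi_q=\sum_{j\in I_q}\phi_j*\pi$. Let $M_q$ be any measurable function such that
\begin{equation}\label{Mq}
\Big|\int K\dd\pi\Big|\le M_q(y)\quad\text{whenever }j\in I_q\text{ and }|K|_j\le\Omega_j(\cdot-y).
\end{equation}
Fix $p>1$ with $d(1-1/p)<a$. We claim that
\begin{equation}\label{Nq}
\|\pi_q\|_{L^p}\lesssim\varepsilon\|M_q\|_{L^p}+|\pi^0|(\Rd).
\end{equation}

Let $\vartheta\ge0$ be an even Schwartz function with integral $1$ and spectrum in $B_{1/4}$, and put $\vartheta_i=2^{id}\vartheta(2^i\cdot)$. For $j\in I_q$ put $\tilde F_j=(\vartheta_{j_q}*2^{-j\alpha})F_j$. By \eqref{small} at the level $j_q$, we have $\vartheta_{j_q}*2^{-j\alpha}\lesssim2^{-j\alpha}$. So \eqref{Fj} and \eqref{Kj} give
\[
|\tilde F_j|\lesssim\varepsilon2^{-q/2}M_q+2^{-ja}\Omega_j*|\pi^0| .
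\]
For $j\ge1$, $\tilde F_j$ has spectrum in $\{2^{j-2}\le|\xi|\le2^{j+2}\}$. For such functions the Littlewood--Paley inequality \cite{Gr} states that
\[
\Big\|\sum_j\tilde F_j\Big\|_{L^p}\lesssim\Big\|\Big(\sum_j|\tilde F_j|^2\Big)^{1/2}\Big\|_{L^p}.
\]
The block $I_q$ has $2^q$ elements. Hence $\sum_{j\in I_q}\tilde F_j$ satisfies the bound in \eqref{Nq}.

Next,
\[
\sum_{j\in I_q}\tilde F_j(y)-\pi_q(y)=\int\sum_{j\in I_q}c_j(x)\phi_j(x-y)\,\pi(\mathrm dx),
\]
where
\[
c_j(x)=\int\vartheta_{j_q}(y-y')\big(2^{j(\alpha(x)-\alpha(y'))}-1\big)\dd y' .
\]
By \eqref{small} at the level $j_q$,
\[
|c_j|_{j_q}+2^q|c_{j+1}-c_j|_{j_q}\lesssim\varepsilon(1+2^{j_q}|x-y|)^C .
\]
Also $|\cdot|_j\le|\cdot|_{j_q}$ for $j\in I_q$. Now sum by parts, using $\phi_j=\bar\phi_j-\bar\phi_{j-1}$. This writes $\sum_{j\in I_q}c_j\phi_j(\cdot-y)$ as $\sum_{j\in I_q}K_j'$, where $|K_j'|_j\le A_j\Omega_j(\cdot-y)$ and $\sum_jA_j\lesssim\varepsilon$. Hence $|\sum_{j\in I_q}\tilde F_j-\pi_q|\lesssim\varepsilon M_q$, and \eqref{Nq} follows.

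\emph{Step 3.} Let $\mathcal M$ be the Hardy--Littlewood maximal operator, which is bounded on $L^p$. Suppose first that $\pi\ge0$ is a resolvent measure. Since $\Omega_j\lesssim\Omega_j*\vartheta_i$ for $i\ge j$, we can take
\[
M_q=C\mathcal M(\vartheta_{j_{q+1}}*\pi)=C\mathcal M\Big(\vartheta_{j_{q+1}}*\sum_{q'\le q}\pi_{q'}\Big).
\]
By \eqref{Nq}, the finite numbers $\Sigma_q=\sum_{q'\le q}\|\pi_{q'}\|_{L^p}$ satisfy $\Sigma_q-\Sigma_{q-1}\le C\varepsilon\Sigma_q+C$. So $\Sigma_q=O(2^{q/4})$ if $\varepsilon$ is small.

Now let $\pi$ be the difference of the resolvent measures of two solutions with the same initial law. We have just shown that $\mathcal N=\sup_q2^{-q/4}\|\pi_q\|_{L^p}$ is finite. For $K$ as in \eqref{Mq}, $\int K\dd\pi=\sum_{q'}\int K\pi_{q'}\dd x$.

If $q'>q$ and $i=j_{q'}$, then $\vartheta_i*\pi_{q'}=0$. So in that term we may replace $K$ by $K-\vartheta_i*K$. Dividing a segment into pieces of length at most $r_i$, we get
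\[
|D_zK(x)|\lesssim2^{(q-q')/2}(1+2^i|z|)^{1+d+\sigma}\Omega_j(x-y).
\]
Thus $|K-\vartheta_i*K|\lesssim2^{(q-q')/2}\Omega_j(\cdot-y)$, and we can take
\[
M_q=C\sum_{q'}\big(1\wedge2^{(q-q')/2}\big)\mathcal M\pi_{q'} .
\]
Now \eqref{Nq} with $\pi^0=0$ gives $\mathcal N\le C\varepsilon\mathcal N$. So $\pi=0$ if $\varepsilon$ is small.

This holds for all $\lambda\in[1,2]$. By uniqueness of the Laplace transform and right continuity, the two solutions have the same one-dimensional distributions. Apply (F2).
\end{proof}

\section{Proof of Theorem \ref{main}}

We return to the setting of Section 3. By Proposition \ref{ell}, the martingale problem for $L$ has a unique solution $\bP^x_\rho$ starting from $x$. For $f\in C_b^\infty$ put $u(t,x)=\bE^x_\rho f(X_t)$. By (F1), $u$ is continuous. We need a H\"older estimate for $u$ which deteriorates only slowly as $\rho\to0$.

To have finite norms from the start, we add a viscosity $\nu\in(0,1]$. The operator $L$ is bounded from the H\"older space $C^b$ to $C_b$. The heat semigroup maps $C_b$ to $C^b$ with norm $O(t^{-b/2})$ for $t\le1$. So the equation
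\[
\partial_tu^\nu=(L+\nu\Delta)u^\nu,\qquad u^\nu(0)=f,
\]
has a mild solution in $C([0,1];C^b)$. The functions $\Phi_iu^\nu$ are smooth in $x$ and $C^1$ in $t$, and $\Phi_iLu^\nu-L\Phi_iu^\nu\to0$ boundedly and pointwise. It follows that $u^\nu(t-t',X_{t'})$, $t'\le t$, is a martingale under every solution for $L+\nu\Delta$. In particular $\|u^\nu(t)\|\le\|f\|$, and by (F1), $u^\nu\to u$ pointwise as $\nu\to0$.

\begin{prop}\label{approx}
There are constants $C,\Lambda,j_0$, independent of $\rho,\nu,f$, with the following property. Put $\Gamma(t)=Ce^{\Lambda H(\rho)t}\|f\|_{C^s}$. Then $\|u^\nu(t)\|_{C^s}\le\Gamma(t)$ for $t\le1$. Moreover, for each $j\ge j_0$ there is $v_j\in C^1([0,1];C_b^\infty)$ such that
\[
\|u^\nu(t)-v_j(t)\|+r_j^2\|v_j(t)\|_{C_b^2}\le\Gamma(t)r_j^s,\qquad|(\partial_t-L-\nu\Delta)v_j|\le\Gamma(t)r_j^sW_j .
\]
\end{prop}

\begin{proof}
Assume $\|f\|_{C^s}=1$. We will choose first a large integer $M$, and then large $j_0$ and $\Lambda$. Dependence of constants on these parameters is shown by subscripts. Put
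\[
K=2^{Ms},\qquad\omega_j(t)=r_j^se^{\Lambda H(\rho)t},\qquad U=\sup_{t\le1}e^{-\Lambda H(\rho)t}\|u^\nu(t)\|_{C^s}\in[1,\infty).
\]
If $r_j\le\rho^{8/a}$, then $V_j\ge\rho^4r_j^{-a}\ge r_j^{-a/2}$. Otherwise $H(r_j)\lesssim H(\rho)$ by (d). Hence, for $j\ge j_0$,
\begin{equation}\label{WV}
W_j\lesssim\varepsilon_{j_0}V_j+H(\rho),\qquad\text{where }\varepsilon_{j_0}=\sup_{r\le r_{j_0}}\big(\eta(r)+r^{a/2}H(r)\big).
\end{equation}
Note that $\varepsilon_{j_0}\to0$ as $j_0\to\infty$.

\emph{Step 1: construction.} We define functions $w_j$, $j\ge j_0$, recursively. Write
\begin{gather*}
v_j=\sum_{l=j_0}^jw_l,\qquad e_j=u^\nu-v_j,\qquad R_j=\sum_{l=j_0}^j(L-L_l)w_l,\\
G_j=\Phi_jR_j+KW_j\Phi_{j+M}e_j,
\end{gather*}
and $R_{j_0-1}=G_{j_0-1}=0$. Let $w_j$ solve
\begin{equation}\label{wj}
\partial_tw_j=(L_j+\nu\Delta)w_j+G_j-G_{j-1},
\end{equation}
with the initial value determined by $v_j(0)=\Phi_jf$. This is a linear heat equation for $w_j$, perturbed by an operator that is bounded on each $C_b^i$, $i\ge2$. So it has a solution in $C^1([0,1];C_b^\infty)$. Summing \eqref{wj} over the levels gives
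\begin{equation}\label{vj}
(\partial_t-L-\nu\Delta)v_j=-(1-\Phi_j)R_j+KW_j\Phi_{j+M}e_j .
\end{equation}
Let
\[
A_j=\max_{j_0\le l\le j}\,\sup_{t\le1}\|w_l(t)\|_l/\omega_l(t)<\infty .
\]
Since $s<a\wedge1$, Lemma \ref{rest} and summation of geometric series give
\begin{equation}\label{Rj}
\begin{gathered}
|(1-\Phi_j)R_j|+|(1-\Phi_j)R_{j-1}|\lesssim W_jA_j\omega_j,\\
r_j\|\nabla v_j\|+r_j^2\|v_j\|_{C_b^2}\lesssim A_j\omega_j .
\end{gathered}
\end{equation}

\emph{Step 2: supremum norms.} By \eqref{vj},
\[
(\partial_t-L-\nu\Delta+KW_j)e_j=(1-\Phi_j)R_j+KW_j(1-\Phi_{j+M})e_j
\]
in the martingale sense described above. We have $\|(1-\Phi_{j+M})u^\nu\|\le K^{-1}U\omega_j$ and $\|(1-\Phi_{j+M})v_j\|\lesssim4^{-M}A_j\omega_j$. So the right-hand side is $\lesssim W_j(U+A_j)\omega_j$ in absolute value. Apply the Feynman--Kac formula with killing rate $KW_j$. Since $\|e_j(0)\|\le r_j^s$ and $\omega_j$ increases in $t$, we get
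\begin{equation}\label{ej}
\|e_j(t)\|\le\big(1+CK^{-1}(U+A_j)\big)\omega_j(t).
\end{equation}
Now $w_j=e_{j-1}-e_j$ for $j>j_0$, and $w_{j_0}=u^\nu-e_{j_0}$. Therefore
\begin{equation}\label{wsup}
\|w_j(t)\|\le\big(C_{j_0}+CK^{-1}(U+A_j)\big)\omega_j(t).
\end{equation}

\emph{Step 3: derivatives.} By \eqref{comm},
\[
\Phi_jR_j-\Phi_{j-1}R_{j-1}=\Phi_j(L-L_j)w_j+\Phi_j(1-\Phi_{j-1})R_{j-1}-\Phi_{j-1}(1-\Phi_j)R_{j-1}.
\]
So in every term of $G_j-G_{j-1}$, derivatives can be put on a mollifier or on $W_j$ or $W_{j-1}$. By Lemma \ref{rest}, \eqref{slow}, \eqref{Rj} and \eqref{ej},
\[
\Psi_j[G_j-G_{j-1}]^{1/2}\le C_MW_j(U+A_j)\omega_j .
\]
Let $Y=\Psi_j[w_j]/\omega_j^2$. Note that $2\Psi_j[w,\Delta w]\le\Delta\Psi_j[w]$. From \eqref{wj}, Lemma \ref{energy}, \eqref{WV} and \eqref{wsup} we obtain
\begin{align*}
&\big(\partial_t-L_j-\nu\Delta+cV_j+2\Lambda H(\rho)\big)Y\\
&\qquad\le cV_j\Big(\tfrac14A_j^2+C_{j_0}+CK^{-2}(U+A_j)^2\Big)+C_M\big(\varepsilon_{j_0}V_j+H(\rho)\big)(U+A_j)^2 .
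\end{align*}
Also $Y(0,\cdot)\le C_{j_0}$, by \eqref{comm} and $\|f\|_{C^s}=1$. The maximum principle for $L_j+\nu\Delta$ gives
\[
Y\le\tfrac14A_j^2+\delta^2(U+A_j)^2+C_{j_0},\qquad\delta^2:=CK^{-2}+C_M(\varepsilon_{j_0}+\Lambda^{-1}).
\]
The same bound holds at all levels $l\le j$. So $A_j\le\frac12A_j+\delta(U+A_j)+C_{j_0}$. If $\delta\le1/4$, it follows that
\[
A:=\sup_jA_j\le4\delta U+C_{j_0}.
\]

\emph{Step 4: conclusion.} If $|x-y|\le r_{j_0}$, choose $j\ge j_0$ with $r_j\asymp|x-y|$ and use
\[
|u^\nu(t,x)-u^\nu(t,y)|\le2\|e_j(t)\|+|x-y|\,\|\nabla v_j(t)\| .
\]
For larger distances use $\|u^\nu\|\le1$. By \eqref{Rj} and \eqref{ej},
\[
U\le C_{j_0}+CK^{-1}U+CA\le C_{j_0}'+C(K^{-1}+\delta)U .
\]
Choose $M$, and then $j_0$ and $\Lambda$, so that $\delta\le1/4$ and $C(K^{-1}+\delta)\le1/2$. Then $U$ and $A$ are bounded by constants. The assertions follow from \eqref{vj}--\eqref{ej}.
\end{proof}

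The error $r_j^sW_j$ is small where $\hat m$ is small. Where $\hat m$ is not small, $\cL$ and $L$ coincide. The next lemma combines these two facts.

\begin{lem}\label{step}
There is a constant $C_1$ with the following property. Let $f\in C_b^\infty$, $t\in[0,1]$, and let $\rho$ be a sufficiently small power of $1/2$. Put $\Gamma=e^{\Lambda H(\rho)t}\|f\|_{C^s}$. Then there is $\tilde f\in C_b^\infty$ with $\|\tilde f\|_{C^s}\le C_1\Gamma$ such that
\[
|\bE f(X_t)-\bE\tilde f(X_0)|\le C_1\Gamma\rho^\varsigma
\]
for every solution $\bP$ of the martingale problem for $\cL$, whatever its initial law.
\end{lem}

\begin{proof}
Choose $j$ with $r_j=\rho^2$, and put $\tilde f=\Phi_ju(t)$. Letting $\nu\to0$ in Proposition \ref{approx} gives $\|u(t)\|_{C^s}\lesssim\Gamma$. Hence $\|\tilde f\|_{C^s}\lesssim\Gamma$ and $\|\tilde f-u(t)\|\lesssim\Gamma\rho^{2s}$. With $Y_{t'}=u(t-t',X_{t'})$, it remains to show that $|\bE(Y_t-Y_0)|\lesssim\Gamma\rho^\varsigma$.

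We use the right-continuous filtration. Let $S_0=0$ and
\[
T_i=t\wedge\inf\{t'\ge S_i:\fd(X_{t'})>3\rho\},\qquad S_{i+1}=t\wedge\inf\{t'\ge T_i:\fd(X_{t'})<2\rho\}.
\]
Since paths have left limits, $S_i=t$ for all large $i$.

On the open set $\{\fd>\rho\}$ we have $\cL=L$. By (F2) and (F3), conditionally on the past at time $T_i$, the process follows $\bP_\rho^{X_{T_i}}$ up to time $S_{i+1}$. Optional stopping gives
\begin{equation}\label{g1}
\bE(Y_{S_{i+1}}-Y_{T_i})=0 .
\end{equation}

On $\{\fd\le3\rho\}$, \eqref{slow} gives $\hat m\lesssim\rho^a$, and so $W_j\lesssim\rho^{a-2b}$. Also $|(L-\cL)v_j|\lesssim\rho^4\|v_j\|_{C_b^2}$. By Proposition \ref{approx},
\[
|(\partial_t-\cL)v_j|\lesssim\Gamma(\rho^\varsigma+\nu\rho^{-4})\quad\text{on }[0,t]\times\{\fd\le3\rho\}.
\]
Apply Dynkin's formula to $v_j(t-t',X_{t'})$ between $S_i$ and $T_i$. Replace $v_j$ by $u^\nu$ at both ends, and let $\nu\to0$. This gives
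\begin{equation}\label{g2}
|\bE(Y_{T_i}-Y_{S_i})|\lesssim\Gamma\big(\rho^{2s}\bP(S_i<t)+\rho^\varsigma\bE(T_i-S_i)\big).
\end{equation}

To count the crossings, take a smooth $g_1:\Rd\to[0,1]$ with $g_1=0$ on $\{\fd\le2\rho\}$, $g_1=1$ on $\{\fd\ge3\rho\}$ and $|\nabla^2g_1|\lesssim\rho^{-2}$. Then $|\cL g_1|\lesssim\rho^{-b}$. For $i\ge1$,
\[
\bP(S_{i+1}<t)\le\bP(T_i<t)\le\bE\big[g_1(X_{T_i})-g_1(X_{S_i})\big]\lesssim\rho^{-b}\bE(T_i-S_i).
\]
Hence $\sum_i\bP(S_i<t)\lesssim\rho^{-b}$. Now sum \eqref{g1} and \eqref{g2} over $i$, and note that $2s-b\ge\varsigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By (F1)--(F3), it suffices to show that $\bE f(X_t)$ is the same for all solutions for $\cL$ with a given initial law, where $f\in C_b^\infty$ and $t>0$.

Let $\rho_0$ be a small power of $1/2$, and put $\rho_{i+1}=\rho_i^2$. By (d) and (e),
\[
\sum_i\frac{|\ln\rho_i|}{H(\rho_i)}\ge\int_0^{\rho_0}\frac{\mathrm dr}{rH(r)}=\infty .
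\]
So we can write $t=t_0+\dots+t_{I-1}$ with $t_i\in[0,1]$ and $e^{\Lambda H(\rho_i)t_i}\le\rho_i^{-\varsigma/4}$.

Put $f_0=f$, and let $f_{i+1}$ be the function given by Lemma \ref{step} for $(f_i,t_i,\rho_i)$. If $\rho_0$ is small, then $\|f_i\|_{C^s}\le\rho_i^{-\varsigma/2}$ for all $i$. Indeed, this holds for $i=0$, and $C_1\rho_i^{-3\varsigma/4}\le\rho_{i+1}^{-\varsigma/2}$. Applying the lemma to time shifts of a solution, we get
\[
|\bE f(X_t)-\bE f_I(X_0)|\le C_1\sum_{i\ge0}\rho_i^{\varsigma/4}.
\]
The function $f_I$ does not depend on the solution. So for two solutions with the same initial law, the values of $\bE f(X_t)$ differ by at most twice the right-hand side. This tends to $0$ with $\rho_0$.
\end{proof}

\section{Proof of Theorem \ref{sharp}}

In both parts, $c>0$ is a small constant.

\begin{proof}[Proof of \textup{(i)}]
Take $\chi\in C_c^\infty(\{1/2<|x|<4\})$ with $\chi\ge0$ and $\chi=1$ on $\{1\le|x|\le2\}$. Put
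\[
n(x,h)=c\sum_{i\ge1}r_i^\alpha H(r_i)\,\chi(2^ix)\,\mathbf 1_{\{16r_i\le|h|<32r_i\}} .
\]
For each $h$ at most one term is present. Its second differences are
\[
\lesssim c\,r_i^\alpha H(r_i)\big(1\wedge|z|^2/r_i^2\big)\lesssim c|z|^\alpha H(|z|),
\]
by \eqref{H} and the monotonicity of $H$. So (a) and (b) hold for small $c$. Since $n(0,\cdot)=0$, the constant path is a solution starting from $0$.

Starting from $x\ne0$, the jump chain with this kernel has bounded rates and is a solution. Each jump at least doubles $|X|$. On $\{r_i\le|x|<2r_i\}$ the jump rate is $\gtrsim H(r_i)$. So the expected time to reach $\{|x|\ge1\}$ is $\lesssim\sum_i1/H(r_i)$, which is finite because (e) fails. Hence there is $t$ with $\bP^x(|X_t|\ge1)\ge1/2$ for all $x\ne0$. Letting $x\to0$ and using (F1), we obtain a nonconstant solution starting from $0$.
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
We use the compensator in \eqref{A} to create a drift of Peano type; compare \cite{TTW}. Fix $\tau\in(1,2/\alpha)$, and let $R_i=i^{-\tau}r_i$. Take an even $\chi\in C_c^\infty((-1,1))$ with $0\le\chi\le1$ and $\chi=1$ on $[-1/2,1/2]$. Put
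\[
n(x,h)=c\sum_{i\ge1}iR_i^\alpha\,\chi\Big(\frac{x_1}{R_i}\Big)\Big(1-\frac{x_1}{R_i}\operatorname{sgn}h_1\Big)\mathbf 1_{\{r_i/2<|h|\le r_i\}} .
\]
This function is bounded and nonnegative. Since $i\lesssim|\ln R_i|$, we get as in (i) that $|\delta_zn|\le2|z|^\alpha|\ln|z||$ for small $c$.

On $\{x_1>0\}$ the sum is locally finite. There $\cA$ consists of a smooth drift $v(x_1)$ in the first coordinate direction $\mathbf e_1$ and of jumps with total rate $J(x_1)$. For small $x_1>0$ and $l=|\ln x_1|$,
\begin{align*}
v(x_1)&\asymp x_1\sum_ii^{1-\tau(\alpha-1)}\chi(x_1/R_i)\asymp x_1l^{2-\tau\alpha+\tau},\\
J(x_1)&\asymp\sum_ii^{1-\tau\alpha}\chi(x_1/R_i)\asymp l^{2-\tau\alpha}.
\end{align*}
Since $\tau>1$ and $\tau\alpha<2$, both $1/v$ and $J/v$ are integrable at $0$. So $y'=v(y)$ has an increasing solution with $y(0)=0$ and $y>0$ on some interval $(0,2t_0]$. For small $t_0$ we also have $\int_0^{2t_0}J(y(t))\dd t\le1/4$.

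A solution of the martingale problem is a semimartingale with the characteristics prescribed by $\cA$ \cite[Theorem II.2.42]{JS}. Started from $y(\varepsilon)\mathbf e_1$ with $0<\varepsilon<t_0$, it therefore follows $y(\varepsilon+t)\mathbf e_1$ until its first jump. With probability at least $3/4$ there is no jump up to time $t_0$. Letting $\varepsilon\to0$ and using (F1), we obtain a solution starting from $0$ with
\[
\bP\big(X_{t_0}\cdot\mathbf e_1\ge y(t_0)\big)\ge3/4 .
\]
The operator is invariant under the reflection $x_1\mapsto-x_1$. The reflected law is thus a second, different solution starting from $0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AOT} A. Azouani, E. Olson and E. S. Titi, \emph{Continuous data assimilation using general interpolant observables}, J. Nonlinear Sci. 24 (2014).
\bibitem{BC} H. Bahouri and J.-Y. Chemin, \emph{\'Equations de transport relatives \`a des champs de vecteurs non-lipschitziens et m\'ecanique des fluides}, Arch. Rational Mech. Anal. 127 (1994).
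\bibitem{B} R. F. Bass, \emph{Uniqueness in law for pure jump Markov processes}, Probab. Theory Related Fields 79 (1988).
\bibitem{BP} R. F. Bass and E. Perkins, \emph{A new technique for proving uniqueness for martingale problems}, Ast\'erisque 327 (2009).
\bibitem{CCW} X. Chen, Z.-Q. Chen and J. Wang, \emph{Heat kernel for non-local operators with variable order}, Stochastic Process. Appl. 130 (2020).
\bibitem{CZ} Z.-Q. Chen and X. Zhang, \emph{Uniqueness of stable-like processes}, arXiv:1604.02681.
\bibitem{DJK} H. Dong, P. Jung and D. Kim, \emph{Boundedness and $L_p$-estimates for non-local operators with square-Dini continuous coefficients}, arXiv:2611.31039.
\bibitem{EK} S. N. Ethier and T. G. Kurtz, \emph{Markov Processes: Characterization and Convergence}, Wiley, 1986.
\bibitem{G} G. Glaeser, \emph{Racine carr\'ee d'une fonction diff\'erentiable}, Ann. Inst. Fourier 13 (1963).
\bibitem{Gr} L. Grafakos, \emph{Classical Fourier Analysis}, 3rd ed., Springer, 2014.
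\bibitem{GMS} N. Guillen, C. Mou and A. \'Swi\c{e}ch, \emph{Coupling L\'evy measures and comparison principles for viscosity solutions}, arXiv:1805.06955.
\bibitem{JS} J. Jacod and A. N. Shiryaev, \emph{Limit Theorems for Stochastic Processes}, 2nd ed., Springer, 2003.
\bibitem{J} P. Jin, \emph{Uniqueness in law for stable-like processes of variable order}, arXiv:1802.01151.
\bibitem{KK} J. Kallsen and P. Kr\"uhner, \emph{On uniqueness of solutions to martingale problems --- counterexamples and sufficient criteria}, arXiv:1607.02998.
\bibitem{KKS} V. Knopova, A. Kulik and R. L. Schilling, \emph{Construction and heat kernel estimates of general stable-like Markov processes}, Dissertationes Math. 569 (2021).
\bibitem{MP} R. Mikulevi\v{c}ius and H. Pragarauskas, \emph{On the Cauchy problem for integro-differential operators in Sobolev classes and the martingale problem}, J. Differential Equations 256 (2014).
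\bibitem{SS} R. W. Schwab and L. Silvestre, \emph{Regularity for parabolic integro-differential equations with very irregular kernels}, arXiv:1412.3790.
\bibitem{S} D. W. Stroock, \emph{Diffusion processes associated with L\'evy generators}, Z. Wahrsch. Verw. Gebiete 32 (1975).
\bibitem{SV} D. W. Stroock and S. R. S. Varadhan, \emph{Multidimensional Diffusion Processes}, Springer, 1979.
\bibitem{TTW} H. Tanaka, M. Tsuchiya and S. Watanabe, \emph{Perturbation of drift-type for L\'evy processes}, J. Math. Kyoto Univ. 14 (1974).
\bibitem{T} H. Tang, \emph{Uniqueness for the martingale problem associated with pure jump processes of variable order}, arXiv:0712.4137.
\end{thebibliography}

\end{document}
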